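# Replacement manifolds for a full homoclinic tangle

Claude

*Autonomous unpublished manuscript*

## Abstract

We uniformize the wave function in the chaotic separatrix layer of a periodically driven double well, including every fold and return of the homoclinic tangle. The tangle is replaced by a ladder of smooth energy contours whose weights obey an explicit unitary recursion. For lobes of area of order $\lambda\hbar$ and states of energy width $(1+\lambda)\hbar$, we prove that the error at time $t$ is $O\big((1+t)(1+\lambda)^2\hbar^{1-\delta}\big)$ for every $\delta>0$. For bounded $\lambda$ the formula therefore holds almost up to $t\sim1/\hbar$, exponentially longer than the Ehrenfest time. With higher corrections included, the error is $O(\hbar^\infty)$ up to any fixed power of $1/\hbar$, for any drive that vanishes like a positive power of $\hbar$. The driven Duffing oscillator is worked out in terms of Bessel and Gamma functions.

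## I. Introduction

A wave packet placed on an unstable periodic orbit is drawn out along the unstable manifold. In a bounded chaotic system this manifold comes back, oscillates, and folds repeatedly. Stationary phase cannot be applied to it when the lobes enclose areas of order $\hbar$ or less [1].

Vaníček and Heller [2] showed that a single train of such oscillations can be exchanged for smooth *replacement manifolds* (RMs) with Bessel weights. Their homoclinic example is a prescribed unbounded curve that never returns, and its accuracy was checked numerically against an initial value integral. They left the full tangle as an open problem. In later work on electron flow [3] they followed repeated folding by making a new replacement at each kick. The number of terms then grows exponentially, and no error bound was given.

Here we treat the full tangle of a weakly driven double well, and we bound the difference from the exact solution of the Schrödinger equation. Three facts make this possible. First, the RMs can be chosen so that a return only changes their weights. Second, the return map is unitary and delays every wave, so errors add instead of multiplying. Third, this map nearly conserves a projector onto a small set of RMs.

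## II. Standard uniformization: the parabolic barrier

We first put the known connection formula for a barrier top [4,5] in a time-dependent form. With $y=(p+x)/\sqrt2$ and $\eta=(p-x)/\sqrt2$, the Hamiltonian $(p^2-x^2)/2$ becomes $y\eta$. Let $Q$ be its Weyl quantization, acting on functions $\phi(y)$ with momentum representation $\tilde\phi(\eta)$.

Trajectories leave toward the side $\sigma=\pm$ along $\sigma y>0$ and arrive from it along $\sigma\eta<0$. With constants $c_\pm>0$ to be fixed later, define

$$
\begin{aligned}
(O\phi)_\sigma(\tau)&=e^{-i\pi/4}|y|^{1/2}\phi(y), & y&=\sigma\sqrt2\,c_\sigma e^{\tau},\\
(I\phi)_\sigma(\tau)&=|\eta|^{1/2}\tilde\phi(\eta), & \eta&=-\sigma\sqrt2\,c_\sigma e^{-\tau}.
\end{aligned}\tag{1}
$$

Both maps are unitary onto $L^2(\mathbb R;\mathbb C^2)$, and both turn $Q$ into $-i\hbar\partial_\tau$. A solution of the Schrödinger equation therefore has $O\phi=F^{\rm out}(t-\tau)$ and $I\phi=F^{\rm in}(t-\tau)$. We call such two-component functions of time *signals*. Their frequency is $\nu=i\,d/dt$ and their energy is $E=\hbar\nu$.

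Fourier inversion shows that $F^{\rm out}$ is the convolution of $F^{\rm in}$ with

$$
k_{\sigma'\sigma}(u)=e^{-i\pi/4}\sqrt{\frac r{2\pi}}\;e^{-i\sigma\sigma' r},\qquad r=\frac{2c_\sigma c_{\sigma'}e^{-u}}{\hbar}.\tag{2}
$$

Equivalently, $F^{\rm out}=B(\nu)F^{\rm in}$, where $B(\nu)=\int k(u)e^{i\nu u}du$ is the unitary matrix

$$
B_{\sigma'\sigma}(\nu)=\Big(\frac{2c_\sigma c_{\sigma'}}{\hbar}\Big)^{i\nu}\frac{\Gamma(\frac12-i\nu)}{\sqrt{2\pi}}\times
\begin{cases}-ie^{-\pi\nu/2},&\sigma'=\sigma,\\ e^{\pi\nu/2},&\sigma'=-\sigma.\end{cases}\tag{3}
$$

## III. Replacement manifolds for the tangle

Consider

$$
H(t)=H_0+\varepsilon W(x,t),\qquad H_0=\frac{p^2}2+V(x),\qquad \varepsilon=\lambda\hbar\ge0 .\tag{4}
$$

The smooth potential $V=-x^2/2+O(x^3)$ has exactly two other zeros, both simple, one on each side of the origin. The drive $W$ is real, smooth in $x$, and a trigonometric polynomial in $\omega t$ with $\omega>0$ fixed. Subtracting a function of $t$, we take $W(0,t)=0$. For some $b\ge0$, we assume that $V\ge c|x|^b$ at large $|x|$, and that $V$, $W$ and all their derivatives are $O(1+|x|^b)$. The propagator is then unitary for small $\varepsilon$.

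The separatrix $\Sigma=\{H_0=0\}$ consists of the origin and two homoclinic orbits $x_\sigma(s)$, which reach their turning points at $s=0$. The classical data we need are

$$
c_\sigma=\lim_{s\to\infty}e^s|x_\sigma(s)|,\qquad A_\sigma=\int\dot x_\sigma^2\,ds,\qquad M_\sigma(t)=\int W(x_\sigma(s),t+s)\,ds .\tag{5}
$$

Nondegenerate critical points of the Melnikov potential $M_\sigma$ produce transverse homoclinic intersections, and hence horseshoes, for all small $\varepsilon>0$ [6]. The lobes have area of order $\lambda\hbar$.

To first order, a wave that goes around loop $\sigma$ and turns at time $t$ gains the action $A_\sigma-\varepsilon M_\sigma(t)$ and a Maslov factor $-i$. It then scatters at the barrier. This suggests the following map on signals:

$$
U_0=B(\nu)\,\operatorname{diag}_\sigma\!\big(-i\,e^{iA_\sigma/\hbar}\,e^{-i\lambda M_\sigma(t)}\big).\tag{6}
$$

The Fourier series of $e^{-i\lambda M_\sigma}$ shows that $U_0$ couples only the contours

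$$
H_0(x,p)=\hbar(\nu+n\omega),\qquad n\in\mathbb Z .\tag{7}
$$

These are our RMs, with one ladder for each $\nu\in[0,\omega)$. Near the barrier they are the hyperbolas of Ref. [2]. Away from it they close up around the wells, so the same family serves for every return.

Fix $0<\gamma<1$. We allow any normalized initial state $\psi_0$ of energy width $\Delta$ about the separatrix, in the sense that

$$
\|H_0^n\psi_0\|\le C_n\Delta^n\quad(n=1,2,\dots),\qquad \varepsilon+\hbar\le\Delta\le\hbar^\gamma .\tag{8}
$$

This includes every superposition of eigenstates of $H_0$ with energies $O(\Delta)$.

Section IV constructs a uniformly bounded operator $\Psi(t)$, which attaches to each frequency in a signal the uniform wave function of the corresponding contour. Its construction involves no long-time dynamics. That section also constructs a corrected unitary map

$$
U=B(\mu(\nu))\,e^{i\theta(\hbar\nu)/\hbar}\,e^{-i\lambda m^w}.\tag{9}
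$$

Here $\theta(E)$ and $m(t,E)$ are real and diagonal, $w$ denotes Weyl quantization, and

$$
\begin{aligned}
\hbar\mu(\nu)&=E+O(E^2+\varepsilon^2+\hbar^2),\\
\theta_\sigma(E)&=A_\sigma-\pi\hbar/2+O(E^2+\hbar^2),\\
m_\sigma(t,E)&=M_\sigma(t)+O(|E|+\varepsilon+\hbar).
\end{aligned}\tag{10}
$$

Call a signal *confined* if its norm is bounded by a power of $1/\hbar$ and, for every $\delta>0$, its part with $|\nu|>\hbar^{-1-\delta}\Delta$ is $O(\hbar^\infty)$. Let $\psi(t)$ be the exact solution, and put

$$f=\Psi(0)^*\psi_0,\qquad \ell=\ln^2\hbar,\qquad K=\lceil t+\ell\rceil .$$

**Theorem 1.** *For every $N$, uniformly in $0\le t\le\hbar^{-N}$,*

$$
\Big\|\psi(t)-\Psi(t)\sum_{k=-1}^{K}U^kf\Big\|=O(\hbar^\infty).\tag{11}
$$

*All the signals $U^kf$ and $U_0^kf$ with $-1\le k\le K$ are confined.*

**Theorem 2.** *Let $F=\sum_{k=-1}^KU_0^kf$. For the same times and every $\delta>0$,*

$$
\|\psi(t)-\Psi(t)F\|\le C\,(1+t)\,\Delta^2\hbar^{-1-\delta}.\tag{12}
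$$

*Given a compact interval strictly between the origin and the turning point on side $\sigma$, one can choose $\Psi$ so that the same bound holds, in $L^2$ of that interval, for the approximation*

$$
\begin{aligned}
\psi(x,t)&\approx|2V(x)|^{-1/4}\Big[e^{iS/\hbar}a_\sigma(-s,t)-i\,e^{i(A_\sigma-S)/\hbar}a_\sigma(s,t)\Big],\\
a_\sigma(s,t)&=F_\sigma(t-s)\exp\Big[-i\lambda\int_{-\infty}^sW(x_\sigma(u),t-s+u)\,du\Big].
\end{aligned}\tag{13}
$$

*Here $x=x_\sigma(s)$ with $s>0$, and $S=\big|\int_0^x\sqrt{-2V}\,dx'\big|$.*

The constants are independent of $\hbar$, $\varepsilon$, $\Delta$ and $t$. For $\Delta=(1+\lambda)\hbar$, the bound (12) is the one in the abstract, and $O((1+\lambda)\hbar^{-\delta})$ RMs per ladder suffice throughout.

These results should be compared with earlier uses of the same ingredients. The classical counterpart of (6) is the separatrix map [7]. That map has been quantized as a model [8], as has the related Kepler map [9]. The phase $\lambda M_\sigma$ is that of semiclassical perturbation theory [10]. Quantum return operators go back to Refs. [11], and for $\varepsilon=0$ the condition $\det(1-U)=0$ is the singular Bohr–Sommerfeld rule [5]. Return operators containing Gamma functions also determine the resonances of open homoclinic systems [12]. What is new here is the derivation of the driven map with error bounds over polynomially many returns, together with the confinement of the weights.

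The standard rigorous formulas for wave packets in unstable motion hold for times of order $|\ln\hbar|$ [13], and Faure's trace formula for hyperbolic maps reaches any fixed multiple of that time [14]. For the undriven figure eight, Paul reached times of order $\ln^2\hbar/\ln|\ln\hbar|$ [15], and Lablée obtained revivals from the spectrum [16]. These works concern fixed classical systems. Our drive must tend to zero with $\hbar$, as it does whenever the lobes are of Planck size.

## IV. Uniformization at the barrier and along the loops

We use the standard semiclassical calculus [17]: composition of symbols, Egorov's theorem, and the Calderón–Vaillancourt bound. A canonical map of a rectangle can be quantized by a unitary Fourier integral operator (FIO) whose Egorov expansion has no term of order $\hbar$.

The sign $\equiv$ means equality up to $O(\hbar^\infty)$ in norm. An equality holds *on* a region of phase space if it holds after multiplication by $a^w$, for every cutoff $a$ supported in a small neighborhood of that region.

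A real symbol, bounded with all its derivatives, is *regular* if it has an asymptotic expansion $\sum\varepsilon^j\hbar^la_{jl}$ whose coefficients are trigonometric polynomials in $\omega t$. Appendix A shows that operators $e^{-i\lambda a^w}$ with regular $a$ do not move phase-space supports, and that their products have the same form. This remains true for large $\lambda$.

### The barrier

The isochore Morse lemma [18] gives smooth canonical coordinates near the saddle in which $H_0=\Phi_0(y\eta)$. We take them tangent at the origin to those of Sec. II. Then $\Phi_0'(0)=1$, and on $\Sigma$ the coordinates $\tau$ of (1) equal $s$. Restrict to a small square, and extend $\Phi_0$ so that $\Phi_0(q)-q$ has compact support and small derivative.

We construct an FIO $J^0$ independent of $\varepsilon$ and $t$, a regular $g_0$, and a function $\Phi(q;\varepsilon,\hbar)$ such that, on the square,

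$$
J^{-1}(H-i\hbar\partial_t)J\equiv\Phi(Q)-i\hbar\partial_t,\qquad J(t)=J^0e^{-i\lambda g_0^w(t)} .\tag{14}
$$

Start from a quantization $J^0$ of the coordinates, with $g_0=0$ and $\Phi=\Phi_0$. Let $\varepsilon^j\hbar^lr$ be a discrepancy of lowest total order in (14). Adding $\varepsilon^{j-1}\hbar^lg$ to $g_0$ and $\varepsilon^j\hbar^lb$ to $\Phi$ replaces $r$ by

$$r-(\partial_t+X)g-b(y\eta),$$

where $X$ is the Hamiltonian vector field of $H_0$. All other changes have higher total order. By Appendix B this expression can be made zero on the whole square. The terms with $j=0$ are removed first, by factors $e^{-i\hbar^{l-1}g^w}$ that we include in $J^0$. Induction and Borel summation give (14).

There is no correction of order $\hbar$. At order $\varepsilon$ we have $r=W$, so $b(0)$ is the time average of $W(0,t)$ and vanishes. Hence

$$
\Phi(q)=q+O(q^2+\varepsilon^2+\hbar^2).\tag{15}
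$$

The leading term of $g_0$ at the origin is independent of $t$, and we take it to be zero.

Let $\mathcal C$ be the unitary change of variable $E=\Phi(q)$ in the representation that diagonalizes $-i\hbar\partial_\tau$. Classically it multiplies $\tau$ by $1/\Phi'$. The maps $\tilde O=\mathcal CO$ and $\tilde I=\mathcal CI$ turn $\Phi(Q)$ into $-i\hbar\partial_\tau$. Their signals are related by $B(\mu(\nu))$, where $\mu(\nu)=\Phi^{-1}(\hbar\nu)/\hbar$. This gives the first line of (10).

### The loops

Let $\Sigma_a$ consist of the origin and the points of $\Sigma$ with $|s|\ge a$. Fix $T\ge1$ so large that $\Sigma_T$ lies inside the square and does not lie over the interval of Theorem 2.

Near the arc $|s|\le T+3$ of loop $\sigma$, use the energy $E=H_0$ and the flight time $\tau$ from the turning point as canonical coordinates. Now $X=\partial_\tau$, so every step of the induction can be solved with $b=0$ by integrating in $\tau$. We obtain, on the arc,

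$$
L_\sigma^{-1}(H-i\hbar\partial_t)L_\sigma\equiv-i\hbar(\partial_\tau+\partial_t),\qquad L_\sigma(t)=L^0_\sigma e^{-i\lambda g_\sigma^w(t)} .\tag{16}
$$

### Matching

The two descriptions overlap on the outgoing arc $-T-3\le s\le-T$ and on the incoming arc $T\le s\le T+3$. The transition operators there are the $\sigma$ components of $\tilde OJ^{-1}L_\sigma$ and $\tilde IJ^{-1}L_\sigma$.

The function $\Phi$ differs from its value at $\varepsilon=0$ by a near-identity change of $E$. To all orders, this change is the time-one flow of a vector field $\varepsilon v(E)\partial_E$. Its quantization has the form $e^{-i\lambda a^w}$, with $a=-\tau v(E)$. By Egorov's theorem and Appendix A, each transition operator is therefore $C^0e^{-i\lambda c^w(t)}$ on its overlap. Here $c$ is regular and $C^0$ is an FIO independent of $\varepsilon$ and $t$.

By (14) and (16), the transition operator commutes with $\partial_t+\partial_\tau$ on the overlap. Setting $\varepsilon=0$ shows that $C^0$ commutes with $\partial_\tau$. Its canonical map is thus $\tau\mapsto\tau-\theta_0'(E)$. Dividing by $e^{i\theta_0(E)/\hbar}$ leaves a unitary pseudodifferential operator whose symbol is independent of $\tau$. So $C^0\equiv e^{i\theta(E)/\hbar}$ with $\theta\sim\sum\hbar^l\theta_l$.

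The commutation relation now reads

$$\int_0^1e^{iu\lambda c^w}(\partial_tc+\partial_\tau c)^we^{-iu\lambda c^w}du\equiv0 .$$

A lowest nonzero term in the expansion of $\partial_tc+\partial_\tau c$ would survive in this integral. Hence, to all orders, $c$ depends only on $t-\tau$ and $E$. Periodicity in $t$ extends it to all $\tau$, and we cut $c$ and $\theta$ off in $E$. On functions $F_\sigma(t-\tau)$, each transition is then a fixed unitary operator on the signal:

$$
e^{i\theta(\hbar\nu)/\hbar}\,e^{-i\lambda m^w}.\tag{17}
$$

We absorb the outgoing transition into $L_\sigma$, which preserves (16) and makes that transition the identity. From now on $\theta_\sigma$ and $m_\sigma$ refer to the incoming transition. They define the map (9).

It remains to identify their leading terms. On $\Sigma$, the leading terms of both $g_0$ and $g_\sigma$ solve $(\partial_t+\partial_s)g=W$. They agree on the outgoing overlap, because $v(0)=0$ to leading order. Since $g_0$ vanishes at the origin, on the incoming overlap we have

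$$
g_\sigma=\int_{-\infty}^sW(x_\sigma(u),t-s+u)\,du,\qquad g_0=-\int_s^{\infty}W(x_\sigma(u),t-s+u)\,du .\tag{18}
$$

The first formula holds along the whole arc. The difference $g_\sigma-g_0$ is $M_\sigma(t-s)$, which proves the last line of (10).

All our coordinates $\tau$ agree on $\Sigma$, so $\theta_0'(0)=0$. To find $\theta_\sigma(0)$, set $\varepsilon=0$ and take the constant signal $1$. Near the origin the kernel of $J^0$ has phase $-x^2/2+\sqrt2xy-y^2/2$ plus cubic terms. We normalize its principal amplitude there to $2^{1/4}(2\pi\hbar)^{-1/2}$.

By stationary phase, $J^0$ sends the outgoing state $\phi=e^{i\pi/4}|y|^{-1/2}$ and the incoming state $\tilde\phi=|\eta|^{-1/2}$ to multiples of the WKB waves $|p|^{-1/2}e^{iS/\hbar}$ and $|p|^{-1/2}e^{-iS/\hbar}$, up to $O(\hbar)$. The multiples can be read off as $x\to0$, where only the quadratic phase matters. The Hessian signatures are $-1$ and $0$, and both multiples equal $1$. The Airy connection formula continues $|p|^{-1/2}e^{iS/\hbar}$ through the turning point to $-ie^{iA_\sigma/\hbar}|p|^{-1/2}e^{-iS/\hbar}$. This proves the second line of (10).

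### The global wave function

Choose real cutoffs $\chi_0,\chi_+,\chi_-$, supported in the three charts, whose sum is $1$ near $\Sigma$. On $\Sigma$, let $\chi_0$ be supported in $\Sigma_{T+1}$ and $\chi_\sigma$ in $|s|\le T+2$. Define

$$
\begin{gathered}
\Lambda_0(t)F=J(t)\tilde O^{-1}[F(t-\cdot)],\qquad \Lambda_\sigma(t)F=L_\sigma(t)[F_\sigma(t-\cdot)],\\
\Psi(t)=\sum_{\alpha=0,\pm}\chi_\alpha^w\Lambda_\alpha(t).
\end{gathered}\tag{19}
$$

Each $\Lambda_\alpha F$ solves the Schrödinger equation on its chart, and by construction

$$
\Lambda_0F\equiv\begin{cases}\Lambda_\sigma F&\text{on the outgoing overlap,}\\ \Lambda_\sigma U^{-1}F&\text{on the incoming overlap.}\end{cases}\tag{20}
$$

Only a short stretch of the signal contributes at a given time:

$$
\Psi(t)\equiv\Psi(t)\,\mathbf 1_{[t-C,\,t+\ell]} .\tag{21}
$$

For the loops this follows from the compact support of $\chi_\sigma$. At the barrier, earlier times correspond to values of $y$ outside the square. Later times correspond to $|y|\le Ce^{-\ell/3}$. A compactly supported symbol restricted to this interval gives an operator of Hilbert–Schmidt norm $O(\hbar^{-1/2}e^{-\ell/6})=O(\hbar^\infty)$.

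## V. Delay and confinement

Both lemmas in this section also apply to $U_0$, which is a special case of the form (9). Write $\|\cdot\|_n$ for the $L^2$ norm of a signal on $(n,n+1)$, and set $D=2T+10$.

**Lemma 1 (delay).** *There is a cutoff $0\le\chi(E)\le1$, equal to $1$ near zero, such that $\mathcal T=\chi(\hbar\nu)U$ satisfies, uniformly in $a$,*

$$
\mathbf 1_{(-\infty,a+D)}\,\mathcal T\,\mathbf 1_{(a,\infty)}\equiv0 .\tag{22}
$$

*If $G$ is supported in $[-C,\infty)$, then for integers $a\le K$,*

$$
\Big\|\sum_{j=0}^K\mathcal T^jG\Big\|_a\le\sum_{n\le a}\|G\|_n+O(\hbar^\infty)\|G\| .\tag{23}
$$

*Proof.* The factor $e^{-i\lambda m^w}$ does not move supports, so it suffices to treat the other factors, with $D+1$ in place of $D$. Split the integral $B(\mu)=\int k(u)e^{i\mu u}du$ smoothly into the regions $u\le D'+1$ and $u\ge D'$.

In the first region the phase has derivative at least $ce^{-u}/\hbar$ in modulus, provided the support of $\chi$ is small enough in terms of $D'$. Each integration by parts gains $\hbar e^u$, so this part is $O(\hbar^\infty)$.

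The second part is a superposition, with weights $O(\hbar^{-1/2}e^{-u/2})$, of the multipliers

$$\chi(E)\exp\{i[u\Phi^{-1}(E)+\theta_\sigma(E)]/\hbar\}.$$

The convolution kernel of such a multiplier at lag $v$ is an integral over $E$ with phase derivative $u(\Phi^{-1})'+\theta_\sigma'-v$. For large fixed $D'$ and $v\le D+1$, this derivative is at least $c(u+|v|)$. The kernel is therefore $O(\hbar^n(u+|v|)^{-n})$ for every $n$, which proves (22).

For (23) it suffices, by (22) and the triangle inequality, to take $G$ supported in a single interval $(n,n+1)$ with $n\le a$. The sum $F$ obeys $F\equiv G+\mathcal TF$ on $(-\infty,K+1)$, and the two terms have disjoint supports. Since $\mathcal T$ is a contraction that delays by more than one unit,

$$\|F\|^2_{L^2(-\infty,a+1)}\le\|G\|^2+\|F\|^2_{L^2(-\infty,a)}+O(\hbar^\infty)\|G\|^2 .$$

Subtracting $\|F\|^2_{L^2(-\infty,a)}$ gives the claim. ∎

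Each return can change the frequency by an amount of order $\lambda$. The next lemma shows that these changes stop accumulating. The method is averaging in nonresonant energy windows, a quantum version of the classical construction of approximate invariant curves.

**Lemma 2 (confinement).** *Let $0<\delta<\gamma$ and $R=\hbar^{-1-\delta}\Delta$, and let $P_R$ project onto $|\nu|\le R$. For every $N$ there is an orthogonal projector $\Pi$ with $P_R\le\Pi\le P_{4R}$ and $\|[U,\Pi]\|=O(\hbar^N)$.*

*Proof.* We have $R\ge\hbar^{-\delta}$, $\hbar R\le\hbar^{\gamma-\delta}$ and $\lambda\le\hbar^\delta R$. Write $U=\mathcal B(\nu)e^{-i\lambda m^w}$.

For $R\le|\nu|\le4R$, Eq. (3) shows that, up to $O(\hbar^\infty)$, $\mathcal B$ sends component $\sigma$ to a single component $\sigma'$ with a phase $e^{i\vartheta_\sigma(\nu)}$. Here $\sigma'=\sigma$ for $\nu<0$ and $\sigma'=-\sigma$ for $\nu>0$. In this range $\mu'=1+O(\hbar R)$ and $\theta'=O(\hbar R)$, so Stirling's formula gives

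$$
\vartheta_\sigma'=\ln\frac{2c_\sigma c_{\sigma'}}{\hbar|\nu|}+o(1),\qquad \vartheta_\sigma^{(l+1)}=O(R^{-l})\quad(l\ge1).\tag{24}
$$

Let $\mathfrak g_j$ be the class of self-adjoint finite sums

$$\sum_ne^{-in\omega t/2}\,a_n(\nu)\,e^{-in\omega t/2},\qquad \partial_\nu^la_n=O(\hbar^{j\delta}R^{1-l}),$$

with diagonal matrices $a_n$. After truncating its expansion, $\lambda m^w\in\mathfrak g_1$. Every term in the commutator of two such sums contains a finite difference of a coefficient, and so gains $1/R$. Thus $i[\mathfrak g_j,\mathfrak g_l]\subset\mathfrak g_{j+l}$, and Appendix A applies. We shall take a fixed number of steps with truncated series. Only harmonics $|n|\le d$ then occur, with $d$ independent of $\hbar$ and of the windows chosen next.

The operation $Z\mapsto\mathcal B^{-1}Z\mathcal B-Z$ acts on the entries of the $n$th coefficient by

$$a_\sigma\mapsto w_\sigma a_{\sigma'}-a_\sigma,\qquad w_\sigma=e^{-i[\vartheta_\sigma(\nu+n\omega/2)-\vartheta_\sigma(\nu-n\omega/2)]} .$$

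By (24), the phase of $w_\sigma$ is $n\omega\ln|\nu|+o(1)$ plus a term independent of $\nu$. On $2R\le|\nu|\le3R$ the function $\ln|\nu|$ covers an interval of fixed length, so the number of resonances is bounded. We can therefore find there one window of each sign, of length at least $cR$, on which

$$|w_\pm-1|\ge c\quad(\nu<0),\qquad |w_+w_--1|\ge c\quad(\nu>0)$$

for all $0<|n|\le d$. On these windows the operation is invertible for $n\ne0$. Its inverse preserves self-adjointness and the bounds defining $\mathfrak g_j$.

Suppose that $U$ has been conjugated, up to $O(\hbar^N)$, to $\mathcal Be^{-i(Z'+Z'')}$, where $Z'\in\mathfrak g_1$ has no harmonics $n\neq0$ on the windows and $Z''\in\mathfrak g_j$. This holds for $j=1$ with $Z'=0$.

Multiply the coefficients of the harmonics $n\ne0$ of $Z''$ by a cutoff supported in the windows and equal to $1$ on their middle halves. Choose $Z\in\mathfrak g_j$ so that $\mathcal B^{-1}Z\mathcal B-Z$ equals the resulting sum. Conjugation by $e^{iZ}$ changes the exponent to

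$$Z'+Z''-(\mathcal B^{-1}Z\mathcal B-Z)\quad\text{modulo }\mathfrak g_{j+1}.$$

This is the hypothesis for $j+1$ on the halved windows.

Stop when $\hbar^{j\delta}R\le\hbar^N$. Let $P$ project onto the frequencies between the centers of the two windows. It commutes with $\mathcal B$ and $Z'$, and hence with the conjugated map up to $O(\hbar^N)$. The product $Y$ of the conjugating factors is the identity on $|\nu|\le R$ and on $|\nu|\ge4R$. Thus $\Pi=Y^{-1}PY$ has the required properties. ∎

It follows that $\|(1-P_{4R})U^kP_R\|\le C_N|k|\hbar^N$ for every $N$. A confined signal thus stays confined under polynomially many iterations, and on such signals $U\equiv\mathcal T$.

## VI. Comparison with the exact wave function

### Proof of Theorem 1

Supports are understood up to $O(\hbar^\infty)$ and an arbitrarily small fixed enlargement. Write $f=\sum_\alpha f_\alpha$, where $f_\alpha=\Lambda_\alpha(0)^*\chi_\alpha^w\psi_0$.

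*Confinement of the initial signal.* The operator $H_0^n$ is elliptic away from $\Sigma$, so (8) implies that $\psi_0$ is concentrated on $\Sigma$. In particular, $f_\alpha$ has its energies in any fixed neighborhood of zero.

Take $r\in C_c^\infty$ with $r(E)=E$ near zero. On its chart, $\Lambda_\alpha r(\hbar\nu)\Lambda_\alpha^*$ has symbol $r(H_0)+O(\varepsilon+\hbar)$. Hence, for any bounded symbol $a$ supported in the chart,

$$r(\hbar\nu)\Lambda_\alpha^*a^w\equiv\Lambda_\alpha^*\big[a_1^wH_0+(\varepsilon+\hbar)a_2^w\big],$$

with $a_1,a_2$ of the same kind. Iterating and using (8) gives $\|r(\hbar\nu)^nf_\alpha\|=O(\Delta^n)$ for all $n$. So $f_\alpha$ is confined, and Lemma 2 gives the confinement of its iterates.

*Supports.* On confined signals, $\mathcal C$ and the factors (17) do not move supports, since $\Phi'\to1$ and $\theta'\to0$ at their energies. By (1), the support of a confined signal $G$ therefore determines the $y$ support of the barrier state $\Lambda_0(0)G$. Likewise, the support of $U^{-1}G$ determines its $\eta$ support. For $a\ge T$ this gives two rules.

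1. If $\Lambda_0(0)G$ is concentrated on $\Sigma_a$, then $G$ is supported in $[a,\infty)$ and $U^{-1}G$ in $(-\infty,-a]$.
2. If $G$ is supported in $(-\infty,a-1]$, or $U^{-1}G$ is supported in $[1-a,\infty)$, then $\Lambda_0(0)G\equiv0$ on $\Sigma_a$.

By rule 1, $f_0$ is supported in $[T+1,\infty)$ and $U^{-1}f_0$ in $(-\infty,-T-1]$. The signals $f_\pm$ are supported in $[-T-2,T+2]$. By (22), each factor $U$ raises a lower support bound by $D$. By the adjoint of (22), each factor $U^{-1}$ lowers an upper support bound by $D$.

*The equation.* Fix the final time $t$ and put $F_\alpha=\sum_{k=-1}^KU^kf_\alpha$. Then

$$(U^{-1}-1)F_\alpha=U^{-2}f_\alpha-U^Kf_\alpha ,$$

which is negligible on $[-T-4,t+T+4]$. By (20), the local solutions built from $F_\alpha$ agree on all four overlaps at all times in $[0,t]$. Now

$$(H-i\hbar\partial_t)\Psi F_\alpha\equiv\sum_\beta[H,\chi_\beta^w]\Lambda_\beta F_\alpha .$$

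By confinement each term is concentrated on $\Sigma$. There the local solutions agree and $\sum_\beta\chi_\beta=1$, so the sum is $O(\hbar^\infty)$.

*The initial value.* Since the local solutions agree, we may evaluate $\Psi(0)F_\alpha$ at each point of $\Sigma$ in any chart containing it.

Let $\alpha=\pm$. On the arcs $|s|\le T+3$ only $k=0$ contributes, and it gives $\chi_\alpha^w\psi_0$. On $\Sigma_{T+3}$ all terms vanish by rule 2, using its first alternative for $k\le0$ and its second for $k\ge1$. The state $\chi_\alpha^w\psi_0$ also vanishes there.

Let $\alpha=0$. Every $U^kf_0$ vanishes on $(-T-1,T+1)$, so nothing is present on the arcs $|s|\le T$. On $\Sigma_T$, rule 2 removes the terms $k=-1$ and $k\ge1$. The term $k=0$ gives $\chi_0^w\psi_0$.

Adding the three cases gives $\Psi(0)\sum_\alpha F_\alpha\equiv\psi_0$. By Duhamel's formula, the error at time $t$ is at most the initial error plus $t/\hbar$ times the largest residual. All estimates are uniform in time, because $J$ and $L_\sigma$ are periodic. This proves (11). ∎

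### Proof of Theorem 2

Take $R$ as in Lemma 2. Multiplication by a function whose $n$th derivative is $O((1+\lambda)^n)$ for every $n$ preserves confinement. For confined $G$, Duhamel's formula and (10) therefore give

$$\|(e^{-i\lambda m^w}-e^{-i\lambda M})G\|\le\lambda\sup_{0\le u\le1}\|(m^w-M)e^{-iu\lambda M}G\|\le C\lambda\hbar R\|G\|+O(\hbar^\infty).$$

On $|\nu|\le R$, the errors in $\mu$ and in $\theta/\hbar$ are $O(\hbar R^2)$, and $\|B'\|=O(|\ln\hbar|)$. Consequently

$$
\|(U-U_0)G\|\le\rho\|G\|+O(\hbar^\infty),\qquad \rho=C\hbar R^2|\ln\hbar| .\tag{25}
$$

The terms with $k=-1$ thus differ by $O(\rho)$. For the others,

$$\sum_{k=0}^K(U^k-U_0^k)f=\sum_{j+k\le K-1}U_0^j(U-U_0)U^kf .$$

By (21) we need this signal only on $(-\infty,K)$, and $f$ is supported in $[-C,\ell]$. On that half-line, (22) allows us to extend the sum to all $0\le j,k\le K$. It also allows us to insert a smooth time cutoff $\beta$ that equals $1$ before $K$ and $0$ after $K+1$. The difference becomes

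$$\sum_{j=0}^KU_0^jG,\qquad G=(U-U_0)\,\beta\sum_{k=0}^KU^kf .$$

By (23), the sum $\sum_kU^kf$ has norm $O(\ell^{1/2})$ on every unit interval. Equation (25) gives $\|G\|\le C\rho(K\ell)^{1/2}$, and the Cauchy–Schwarz inequality gives $\sum_{n\le K}\|G\|_n\le C\rho K\ell^{1/2}$.

Apply (23) again, now for $U_0$, and then (21). The two wave functions differ by at most

$$C\rho K\ell\le C(1+t)\,\Delta^2\hbar^{-1-2\delta}|\ln\hbar|^5 .$$

Since $\delta$ is arbitrary, Theorem 1 gives (12).

For (13), only the loop chart contributes over the given interval, and the relevant stretch of $F$ has norm $O(\ell^{1/2})$. We may assume $\hbar R^2\le1$, since otherwise these norm bounds already imply the claim. The Duhamel argument above replaces $e^{-i\lambda g_\sigma^w}$ by the exponential of the leading value (18), with relative error $O(\hbar R^2)$. This produces $a_\sigma(\tau,t)$.

On each of the two branches over the interval, the kernel of $L_\sigma^0$ in the $(x,E)$ representation is a WKB wave of energy $E$. The derivative of its action at $E=0$ is $\tau=\mp s$. For $|\nu|\le2R$, it therefore equals the zero-energy wave of Sec. IV times $e^{i\nu\tau}[1+O(\hbar R^2)]$. The remainder obeys the same bound after any differentiation in $\tau$ or $\nu$. By the Calderón–Vaillancourt theorem it contributes a relative $L^2$ error $O(\hbar R^2)$. The main term is (13). ∎

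## VII. The driven Duffing oscillator

Take $V=-x^2/2+x^4/4$ and $W=x\cos\omega t$. Then $x_\sigma=\sigma\sqrt2\operatorname{sech}s$, so $2c_\sigma^2=16$, $A_\sigma=4/3$, and

$$\lambda M_\sigma=\sigma\zeta\cos\omega t,\qquad \zeta=\sqrt2\,\pi\lambda\operatorname{sech}(\pi\omega/2).$$

To leading order each lobe has area $2\zeta\hbar$. Write $U_0^kf=(2\pi)^{-1/2}\int\hat F^{(k)}(\nu)e^{-i\nu t}d\nu$. The weights of the RMs obey

$$
\hat F^{(k+1)}_{\sigma'}(\nu)=-i\,e^{4i/(3\hbar)}\sum_{\sigma}B_{\sigma'\sigma}(\nu)\sum_n(-i\sigma)^nJ_n(\zeta)\,\hat F^{(k)}_\sigma(\nu-n\omega).\tag{26}
$$

The inner sum is the Bessel replacement of Ref. [2]. The barrier matrix closes it into a recursion.

Let $\psi_0=(\pi\hbar)^{-1/4}e^{-x^2/2\hbar}$. Rescaling $x$ by $\sqrt\hbar$ verifies (8) with $\Delta=(1+\lambda)\hbar$. On this packet $J^0$ acts as its linearization, up to $O(\hbar^{1/2})$, and the leading term of $g_0$ vanishes at its center. Hence

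$$J(t)^{-1}\psi_0=e^{i\pi/8}(\pi\hbar)^{-1/4}e^{-y^2/2\hbar}+O\big((1+\lambda)\hbar^{1/2}+\lambda^2\hbar\big).$$

Equation (1) turns the main term into the weights

$$
\hat F^{(0)}_\sigma(\nu)=\frac{e^{-i\pi/8}}{2^{5/4}\pi^{3/4}}\Big(\frac8\hbar\Big)^{i\nu/2}\Gamma\Big(\frac14-\frac{i\nu}2\Big).\tag{27}
$$

By (15), $\mathcal C$ changes these weights by $O(\hbar R^2|\ln\hbar|)$. By (23), an error in the initial signal is amplified at most by a power of $|\ln\hbar|$. Equations (13), (26) and (27) thus give the wave function in closed form, with error

$$
O\Big(\hbar^{-\delta}\big[(1+\lambda)\hbar^{1/2}+(1+t)(1+\lambda)^2\hbar\big]\Big).\tag{28}
$$

The same calculation identifies $\Psi(t)^*\psi_0$ with the signal (27) delayed by $t$. With the error (28), the survival amplitude is therefore

$$
\langle\psi_0|\psi(t)\rangle\approx\sum_{k=-1}^K\sum_\sigma\int d\nu\;e^{-i\nu t}\,\overline{\hat F^{(0)}_\sigma(\nu)}\,\hat F^{(k)}_\sigma(\nu).\tag{29}
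$$

The term $k=0$ equals $(\cosh t)^{-1/2}$, the familiar decay at a parabolic barrier. The terms $k\ge1$ give the recurrences through the tangle.

For $\zeta\gg1$ and $|\nu|\gg1$, stationary phase applied to the two factors of (6) gives

$$E'=E+\varepsilon M_\sigma'(t),\qquad t'=t+\ln(16/|E'|),$$

which is the classical separatrix map. For $\zeta\lesssim1$ its stationary points are no longer separated in phase. The estimate (28) covers both regimes and the transition between them.

## VIII. Conclusion

In a weakly driven double well, the whole homoclinic tangle can be replaced by fixed ladders of energy contours. Their weights are determined, with the accuracy (12), by the three classical quantities $c_\sigma$, $A_\sigma$ and $M_\sigma$. For Planck-sized lobes, $O(\hbar^{-\delta})$ manifolds per ladder describe the wave function almost up to times $1/\hbar$, and the corrected map extends this to every power of $1/\hbar$.

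The proof uses $\varepsilon\le\hbar^\gamma$ both in the local constructions and in the confinement of the weights. A drive of fixed strength, and systems with more degrees of freedom, are not covered.

## Appendix A: Products of exponentials

Let $Y_1,Y_2$ be bounded self-adjoint operators. Suppose that, for some $\kappa>0$, each nested commutator with $j\ge1$ entries has norm $O(\hbar^{j\kappa-1})$. Then, for every $N$,

$$e^{-iY_1}e^{-iY_2}=e^{-iZ}+O(\hbar^N),$$

where $Z$ is a sufficiently long partial sum of the Baker–Campbell–Hausdorff series.

To see this, let $Z(s)$ be the partial sum of order $n$ for $sY_1$ and $sY_2$. The unitary families $e^{-isY_1}e^{-isY_2}$ and $e^{-iZ(s)}$ have generators

$$Y_1+e^{-isY_1}Y_2e^{isY_1}\qquad\text{and}\qquad\int_0^1e^{-iuZ}Z'(s)\,e^{iuZ}du .$$

Expand the conjugations by Taylor's formula with integral remainder. Terms with at most $n$ entries agree, by the formal identity. All other terms are commutators with more than $n$ entries, or integrals of their unitary conjugates. They are $O(\hbar^{(n+1)\kappa-1})$, and Duhamel's formula gives the claim.

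For $Y_i=\lambda a_i^w$ with regular $a_i$, a commutator with $j$ entries is $\varepsilon^j/\hbar$ times the quantization of a regular symbol, up to a power of $i$. So $\kappa=\gamma$ works, and Borel summation gives a regular exponent with error $O(\hbar^\infty)$.

Similarly, for a bounded symbol $b$, the $j$th term and the $j$th remainder in Taylor's formula for $e^{i\lambda a^w}b^we^{-i\lambda a^w}$ are $O(\varepsilon^j)$. Up to $O(\hbar^\infty)$, every term is supported in the support of $b$. Thus $e^{-i\lambda a^w}$ does not move supports. By Duhamel's formula, its action on a region depends only on $a$ near that region.

We also used that, for $b\in C_c^\infty$, the symbol of $b(Q)$ on compact sets is $b(y\eta)$ plus a series in $\hbar^2$. This follows by superposing the dilations $e^{iuQ}$, whose Weyl symbols are $\operatorname{sech}(u\hbar/2)\exp[(2i/\hbar)\,y\eta\tanh(u\hbar/2)]$.

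## Appendix B: The transport equation at the saddle

We solve $(\partial_t+X)g=r-b(y\eta)$ on the square, where $X=\Phi_0'(y\eta)(y\partial_y-\eta\partial_\eta)$. The argument is the standard one for a hyperbolic vector field [19]. Treat each harmonic $e^{in\omega t}$ separately.

On a formal series $y^jh(y\eta)$ or $\eta^jh(y\eta)$, the operator $in\omega+X$ acts as multiplication by $in\omega\pm j\Phi_0'(y\eta)$. This factor is invertible unless $n=j=0$, and the exceptional terms are put into $b$. Borel's lemma then reduces the problem to an $r$ that vanishes to infinite order at the origin. We may take it to have compact support.

An angular partition of unity gives $r=r_1+r_2$, where $r_1$ vanishes to infinite order on $y=0$ and $r_2$ on $\eta=0$. With $\varphi_u$ the flow of $X$, set

$$g=\int_0^\infty e^{-in\omega u}\,r_1\circ\varphi_{-u}\,du-\int_0^\infty e^{in\omega u}\,r_2\circ\varphi_u\,du .$$

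In the first integral $y$ decays exponentially, and in the second $\eta$ does. The infinite-order vanishing outweighs the exponential growth of any fixed derivative of the flow. Both integrals therefore converge with all derivatives on the square, and differentiation gives $(in\omega+X)g=r$. Summing the harmonics, taking real parts and cutting off outside the square completes the construction.
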